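\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of the desingularization of steady vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Wan, Wang and Zhan showed that a circular vortex filament in $\R^3$ is a limit of steady vortex rings with a prescribed vorticity function $f$, which may jump at the origin. We give a short, self-contained proof of their theorem. We maximize the energy with no upper bound on the vorticity. One pointwise estimate, obtained from the triangle inequality for a logarithmic metric, then bounds both the stream function and the diameter of the core. A dilation identity gives the flux constant. The argument needs neither the strict monotonicity of $f$ nor the integral condition on $f$ assumed in the original theorem.
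\end{abstract}

\maketitle

\section{Introduction}

The velocity $\mathbf v$ and pressure $P$ of a steady ideal fluid filling $\R^3$ obey
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0.
\end{equation}
We use cylindrical coordinates $(r,\theta,z)$ and consider axisymmetric flows without swirl. Such a flow has a Stokes stream function $\Psi$ on $\Pi=\{(r,z)\mid r>0\}$, with
\[
\mathbf v=\frac1r\bigl(-\partial_z\Psi\,\mathbf e_r+\partial_r\Psi\,\mathbf e_z\bigr),\qquad
\nabla\times\mathbf v=r(\cL\Psi)\,\mathbf e_\theta,\qquad
\cL=-\frac1r\partial_r\Bigl(\frac1r\partial_r\Bigr)-\frac1{r^2}\partial_z^2 .
\]
Given a vorticity function $f$ and a strength $\lambda>0$, a steady vortex ring with cross-section $A$, flux constant $\mu$ and speed $\mathscr W$ is a solution of
\[
(\mathscr P)\qquad
\begin{cases}
\cL\Psi=\lambda f(\Psi)\ \text{ in }A,\qquad \cL\Psi=0\ \text{ in }\Pi\setminus A,\\
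\Psi=0\ \text{ on }\partial A,\qquad \Psi(0,z)=-\mu\le0,\\
r^{-1}\nabla\Psi\to(-\mathscr W,0)\ \text{ as }r^2+z^2\to\infty.
\end{cases}
\]
As in \cite{CWWZ}, a solution is called classical if $\Psi\in C^1(\Pi)\cap C^2(\Pi\setminus\partial A)$ and the differential equations hold almost everywhere.

Thin rings were constructed by Fraenkel \cite{Fr}, and a global existence theory was given by Fraenkel and Berger \cite{FB}. The desingularization problem asks for solutions that shrink to a circle as $\lambda\to\infty$. For a step function $f$ it was treated by Friedman and Turkington \cite{FT} and by Cao, Wan and Zhan \cite{CWZ}. For $f(s)=s_+^p$ with $p>1$ it was treated by de Valeriola and Van Schaftingen \cite{DV}. Cao, Wan, Wang and Zhan \cite{CWWZ} obtained the result for a wide class of $f$, and Cao and Zhan \cite{CZ} extended it to flows with swirl under a somewhat weaker condition on $f$. Uniqueness and stability are studied in \cite{CLQZZ}, and a different thin-core limit in \cite{AW}.

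The works closest to ours are \cite{CWWZ} and \cite{CZ}. Both maximize an energy under an artificial upper bound on the vorticity, using Steiner symmetrization and the bathtub principle. In \cite{CWWZ} the flux constant is then estimated by a Sobolev inequality and an integral condition on $f$, and the core is shown to have diameter $O(\lambda^{-1/4})$. Next the artificial bound is removed, the equation is extended to $\Pi$ by the maximum principle, and the diameter is improved to $O(\lambda^{-1/2})$. For both diameter estimates the reader is referred to earlier papers.

Our aim is to prove the main theorem of \cite{CWWZ} without these steps, using only textbook results. Section 2 contains the statement and an outline of the method, and Section 3 contains the proof.

\section{Main results}

We write $x=(r,z)$ and $y=(r',z')$ for points of $\Pi$, and $dx$ for planar Lebesgue measure. The open disc of radius $\delta$ about $x$ is $B_\delta(x)$, the indicator of a set $Z$ is $\chi_Z$, and $\log^+=\max\{\log,0\}$. Our hypotheses on $f:\R\to\R$ are:
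\begin{itemize}
\item[(H1)] $f=0$ on $(-\infty,0]$, and on $(0,\infty)$ the function $f$ is positive, nondecreasing and locally H\"older continuous;
\item[(H2)] $f(s)e^{-\tau s}\to0$ as $s\to+\infty$, for every $\tau>0$.
\end{itemize}

\begin{theorem}\label{thm}
Assume {\rm(H1)} and {\rm(H2)}. Fix $W>0$ and $\kappa>0$, and put $r_*=\kappa/(4\pi W)$ and $x_*=(r_*,0)$. For every sufficiently large $\lambda$, problem $(\mathscr P)$ has a classical solution $\Psi^\lambda$ with the following properties.
\begin{itemize}
\item[(i)] The cross-section is $A^\lambda=\{x\in\Pi\mid\Psi^\lambda(x)>0\}$, and
\[
\mu^\lambda=\frac{3\kappa^2}{64\pi^2W}\log\lambda+O(1),\qquad \mathscr W^\lambda=\frac W2\log\lambda .
\]
\item[(ii)] The vorticity $\omega^\lambda=\lambda rf(\Psi^\lambda)$ satisfies $\int_\Pi\omega^\lambda\,dx=\kappa$ and $\{\omega^\lambda\ne0\}=A^\lambda$.
\item[(iii)] For some $R_0>1$ independent of $\lambda$,
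\[
\operatorname{diam}A^\lambda\le R_0\lambda^{-1/2},\qquad \sup_{x\in A^\lambda}|x-x_*|\le \frac{R_0}{\log\lambda}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{CWWZ}. Hypothesis $(\mathrm f_1)$ there implies (H1), and $(\mathrm f_3)$ is (H2). We do not use the remaining hypothesis $(\mathrm f_2)$, which requires
\[
\int_0^s\bigl(f(t)-f(0+)\bigr)\,dt\le\delta_0\,s\bigl(f(s)-f(0+)\bigr)\qquad(s\ge0)
\]
for some $\delta_0<1$. Thus $f(s)=\log(1+s_+)$ and $f=\chi_{(0,\infty)}$ are also covered. In addition, (iii) gives a rate for the convergence of $A^\lambda$ to $x_*$.
\end{remark}

The proof has three steps. Let $\ve=\lambda^{-1/2}$. First, (H2) and Young's inequality let the convex term in the energy absorb the singularity of the Green function. A maximizer therefore exists without any upper bound on the vorticity. Second, comparison with one test function shows that the vorticity has a bounded first moment about some point $x_0$, in the metric
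\begin{equation}\label{metric}
d(x,y)=\log\Bigl(1+\frac{|x-y|}{\ve}\Bigr).
\end{equation}
The triangle inequality turns this into the pointwise bound $\Psi\le C-c\,d(\cdot,x_0)$, which controls the height of $\Psi$ and the size of the core together. This is the main simplification. Third, the homogeneity of the Green function determines $\mu$ and the radius of the ring.

Several ingredients are borrowed. The functional is that of \cite{CWWZ}, an instance of the dual variational principle of \cite{BB}. The first variation along segments and the treatment of the jump of $f$ also follow \cite{CWWZ}. The restriction to a bounded neighborhood of $x_*$ and the computation of the kernel are as in \cite{CZ}. Deducing concentration from the energy goes back to Turkington \cite{Tu}. It is used to locate most of the vorticity of unsteady flows in \cite{BCM,DVS,GJZ}, and a logarithmic moment like ours appears in \cite[Proposition 3.2]{BuCM}. Planar free energies are treated without a pointwise constraint in \cite{CCV,GS}, and in \cite{CCV} compact support is derived from the logarithmic behavior of the potential. The last step is an identity of Pohozaev type. Such identities are classical for vortex rings; see \cite{FT}, and \cite{CLQZZ} for a local version.

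\section{Proofs}

We use the following standard facts.
\begin{itemize}
\item[(S1)] On a finite measure space, a bounded and uniformly integrable sequence in $L^1$ has a weakly convergent subsequence. A convex, strongly lower semicontinuous functional is weakly lower semicontinuous \cite[Theorem 4.30, Corollary 3.9]{Br}.
\item[(S2)] The Newtonian potential $u$ of a bounded, compactly supported function $h$ on $\R^3$ lies in $C^1\cap W^{2,p}_{\rm loc}$ for all $p<\infty$, and $-\Delta u=h$ a.e. A $W^{2,p}_{\rm loc}$ solution, $p>1$, of a linear second order elliptic equation with smooth coefficients is $C^2$ on any open set where the right side is locally H\"older continuous \cite[Lemma 4.1, Theorems 9.9 and 9.19]{GT}.
\item[(S3)] The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e.\ on each of its level sets \cite[Lemma 7.7]{GT}.
\end{itemize}

Constants $C$ and terms $O(1)$ depend only on $f$, $\kappa$ and $W$. Set
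\[
L=\log\frac1\ve=\frac12\log\lambda,\qquad \beta=Wr_*^2,\qquad D=\overline{B_{r_*/4}(x_*)},\qquad d\nu=\lambda r\,dx .
\]
Because of the factor $\lambda$, a disc of radius $\ve$ in $D$ has $\nu$-measure of order one. Define $a>0$ by $\pi a^2r_*f(1)=\kappa$, and assume that $\ve<1$ and $8a\ve\le r_*$.

For a function $\zeta$ on $D$, extended by zero to $\Pi$, let
\[
\cK\zeta(x)=\int_DK(x,y)\zeta(y)\,d\nu(y),\qquad
K(x,y)=\frac{rr'}{2\pi}\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{|x-y|^2+4rr'\sin^2(\theta/2)}} .
\]
The formula shows that, for $t>0$,
\begin{equation}\label{Kbasic}
K(x,y)=K(y,x),\qquad K(tx,ty)=tK(x,y),\qquad |K(x,y)|\le\frac{rr'}{2|x-y|},
\end{equation}
and that $\cK$ preserves evenness in $z$.

\begin{lemma}\label{kernel}
On $D\times D$ we have
\begin{equation}\label{Klog}
K(x,y)=\frac{r'}{2\pi}\log\frac1{|x-y|}+O(1).
\end{equation}
If $\zeta\in L^\infty(D)$, then $\psi=\cK\zeta$ lies in $C^1(\Pi)\cap W^{2,p}_{\rm loc}(\Pi)$ for all $p<\infty$, and $\cL\psi=\lambda\zeta$ a.e. Moreover, $\psi\to0$ as $r\to0$, and $r^{-1}\nabla\psi\to0$ as $|x|\to\infty$.
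\end{lemma}

\begin{proof}
Let $\rho=|x-y|$. Since $|\cos\theta-\cos(\theta/2)|\le2\sin(\theta/2)$ on $[0,\pi]$, replacing $\cos\theta$ by $\cos(\theta/2)$ changes $K$ by $O(1)$. The substitution $s=2\sqrt{rr'}\sin(\theta/2)$ then gives
\[
K(x,y)=\frac{\sqrt{rr'}}{2\pi}\int_0^{2\sqrt{rr'}}\frac{ds}{\sqrt{\rho^2+s^2}}+O(1)=\frac{\sqrt{rr'}}{2\pi}\log\frac1\rho+O(1).
\]
As $|\sqrt{rr'}-r'|\le\rho$ and $\rho\log\rho$ is bounded, \eqref{Klog} follows.

By the formula for $K$, the field $\mathbf u=r^{-1}\psi\,\mathbf e_\theta$ is the Newtonian potential in $\R^3$ of the bounded, compactly supported field $\lambda r\zeta\,\mathbf e_\theta$. Hence $\mathbf u$ is bounded and $\nabla\mathbf u\to0$ at infinity. The remaining claims follow from (S2), because $-\Delta\mathbf u=r(\cL\psi)\mathbf e_\theta$ and $|\nabla\times\mathbf u|=r^{-1}|\nabla\psi|$.
\end{proof}

\subsection{Variational problem}

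Let $F(s)=\int_0^sf$, and for $t\ge0$ let $G(t)=\sup_{s\in\R}(st-F(s))\in[0,\infty]$. The function $G$ is convex and lower semicontinuous, and $G(0)=0$. Since $F$ is convex with one-sided derivatives $f(s)$ and $f(s+)$, Young's inequality reads
\begin{equation}\label{young}
st\le F(s)+G(t),\quad\text{with equality if and only if } f(s)\le t\le f(s+).
\end{equation}
We maximize $E=T-I-J$, where
\[
T(\zeta)=\frac12\int_D\zeta\,\cK\zeta\,d\nu,\qquad
I(\zeta)=\frac{WL}2\int_Dr^2\zeta\,d\nu,\qquad
J(\zeta)=\int_DG(\zeta)\,d\nu,
\]
over the convex set
\[
\cA=\Bigl\{\zeta\in L^1(D)\ \Big|\ \zeta\ge0,\ \ \zeta\text{ is even in }z,\ \int_D\zeta\,d\nu=\kappa,\ \ J(\zeta)<\infty\Bigr\}.
\]

The growth condition enters only through the following estimate. Let $\zeta\in\cA$, $x\in D$ and $M,\delta>0$. By (H2), $F(s)\le C_Me^{s/M}$. Hence $F\bigl(M\log^+(\delta/|x-y|)\bigr)$ is at most $C_M\delta/|x-y|$ for $y\in B_\delta(x)$, and it vanishes for other $y$. Integrating \eqref{young}, we get
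\begin{equation}\label{near}
\int_D\log^+\frac{\delta}{|x-y|}\,\zeta(y)\,d\nu(y)\le\frac{J(\zeta)}M+C'_M\lambda\delta^2,
\end{equation}
where $C_M'$ depends only on $M$, $f$ and $r_*$.

The function $d$ in \eqref{metric} is a metric, since $1+s+t\le(1+s)(1+t)$ for $s,t\ge0$. To each $\zeta\in\cA$ we attach the nonnegative quantities
\[
b=\frac1{2\pi}\int_Dr\zeta\,d\nu,\qquad
V(x)=\frac1{2\pi}\int_Dr'd(x,y)\zeta(y)\,d\nu(y),\qquad
Q(x)=WL(r-r_*)^2+V(x).
\]

\begin{lemma}\label{expansion}
For every $\zeta\in\cA$ and $x\in D$,
\begin{gather}
-C\le\cK\zeta(x)-bL+V(x)\le \frac{J(\zeta)}\kappa+C,\label{pot}\\
-J(\zeta)-C\le E(\zeta)-\frac{\kappa\beta}2L+\frac12\int_DQ\zeta\,d\nu\le-\frac{J(\zeta)}2+C.\label{en}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\log\frac1{|x-y|}=L-d(x,y)+\log^+\frac\ve{|x-y|}+O(1).
\]
By \eqref{Klog}, the middle expression in \eqref{pot} therefore equals
\[
\frac1{2\pi}\int_Dr'\log^+\frac\ve{|x-y|}\,\zeta(y)\,d\nu(y)+O(1).
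\]
The integral is nonnegative and $r'\le2r_*$. So \eqref{pot} follows from \eqref{near} with $\delta=\ve$ and $M=\kappa r_*/\pi$.

To get \eqref{en}, integrate \eqref{pot} against $\frac12\zeta\,d\nu$, subtract $J(\zeta)$, and use $\kappa=4\pi Wr_*$ to write
\[
\frac{\kappa bL}2-I(\zeta)=\frac{WL}2\int_D(2r_*r-r^2)\zeta\,d\nu=\frac{\kappa\beta}2L-\frac{WL}2\int_D(r-r_*)^2\zeta\,d\nu.\qedhere
\]
\end{proof}

\begin{lemma}\label{exist}
The functional $E$ has a maximizer $\zeta$ in $\cA$, and
\begin{equation}\label{bounds}
E(\zeta)=\frac{\kappa\beta}2L+O(1),\qquad J(\zeta)+\int_DQ\zeta\,d\nu\le C.
\end{equation}
\end{lemma}

\begin{proof}
The function $\zeta_0=f(1)\chi_{B_{a\ve}(x_*)}$ has $\int\zeta_0\,d\nu=\kappa$ by the choice of $a$. Also $J(\zeta_0)\le\kappa$, because $G(f(1))=f(1)-F(1)$. The function $Q$ attached to $\zeta_0$ is $O(1)$ on $B_{a\ve}(x_*)$. Thus \eqref{en} gives $E(\zeta_0)\ge\frac{\kappa\beta}2L-C$. Using \eqref{en} again, we see that \eqref{bounds} holds for every element of $\cA$ whose energy is at least $E(\zeta_0)$.

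Fix $\lambda$, and take a maximizing sequence $\zeta_j$ with $E(\zeta_j)\ge E(\zeta_0)$, so that $J(\zeta_j)\le C$. By \eqref{young},
\[
M\int_Z\zeta_j\,d\nu\le F(M)\nu(Z)+C
\]
for all measurable $Z\subset D$ and all $M>0$. So the sequence is uniformly integrable, and by (S1) we may assume that $\zeta_j\rightharpoonup\zeta$ in $L^1(D)$. Fatou's lemma and (S1) give $J(\zeta)\le\liminf J(\zeta_j)$. Hence $\zeta\in\cA$, and clearly $I(\zeta_j)\to I(\zeta)$.

It remains to show that $T(\zeta_j)\to T(\zeta)$. By \eqref{Klog}, for each $\delta>0$ we can write
\[
K(x,y)=K_\delta(x,y)+\frac{r'}{2\pi}\log^+\frac\delta{|x-y|}
\]
with $K_\delta$ bounded on $D\times D$. By \eqref{near}, the last term contributes at most $C(M^{-1}+C_M'\lambda\delta^2)$ to each of $T(\zeta_j)$ and $T(\zeta)$. This is as small as we wish if we choose $M$ large and then $\delta$ small. For fixed $\delta$, the functions $u_j=\int K_\delta(\cdot,y)\zeta_j(y)\,d\nu(y)$ are uniformly bounded and converge pointwise to $u=\int K_\delta(\cdot,y)\zeta(y)\,d\nu(y)$. Egorov's theorem and uniform integrability give $\int(u_j-u)\zeta_j\,d\nu\to0$. Hence $\int u_j\zeta_j\,d\nu\to\int u\zeta\,d\nu$, as required.
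\end{proof}

From now on $\zeta$ is this maximizer, and $T,I,J,b,V,Q$ refer to it.

\begin{lemma}\label{EL}
There is $\mu\in\R$ such that
\begin{equation}\label{Psi}
\zeta=f(\Psi)\ \text{ a.e.\ in }D,\qquad\text{where }\ \Psi=\cK\zeta-\frac{WL}2r^2-\mu .
\end{equation}
Moreover, $\zeta$ is bounded, $\Psi\in C^1(\Pi)\cap W^{2,p}_{\rm loc}(\Pi)$ for all $p<\infty$, and $\cL\Psi=\lambda\zeta$ a.e.\ in $\Pi$.
\end{lemma}

\begin{proof}
The function $\phi=\cK\zeta-\frac{WL}2r^2$ is even in $z$, and it is bounded on $D$ by \eqref{pot}. The map $t\mapsto\int_Df(\phi-t)\,d\nu$ is nonincreasing and right continuous. It vanishes for large $t$, and it exceeds $\kappa$ for very negative $t$ because $f(1)\nu(D)>\kappa$. Let $\mu$ be the least $t$ at which it is at most $\kappa$, and put $\Psi=\phi-\mu$. Then
\[
\int_Df(\Psi)\,d\nu\le\kappa\le\int_Df(\Psi+)\,d\nu .
\]
So some convex combination $\eta$ of $f(\Psi)$ and $f(\Psi+)$ has $\int_D\eta\,d\nu=\kappa$. By \eqref{young}, $G(\eta)=\Psi\eta-F(\Psi)$ on $D$. In particular $\eta\in\cA$.

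Since $\zeta$ is a maximizer and $J$ is convex, for $0<t<1$ we have
\[
0\ge\frac{E(\zeta+t(\eta-\zeta))-E(\zeta)}t\ge\int_D\phi\,(\eta-\zeta)\,d\nu-J(\eta)+J(\zeta)+t\,T(\eta-\zeta).
\]
We may replace $\phi$ by $\Psi$, as $\eta$ and $\zeta$ have the same integral. Letting $t\to0$ gives
\[
\int_D\bigl(F(\Psi)+G(\zeta)-\Psi\zeta\bigr)\,d\nu\le0 .
\]
By \eqref{young}, this forces $f(\Psi)\le\zeta\le f(\Psi+)$ a.e.\ in $D$. Thus $\zeta$ is bounded, and $\zeta=f(\Psi)$ a.e.\ on $D\cap\{\Psi\ne0\}$. Lemma \ref{kernel} and $\cL r^2=0$ give the regularity of $\Psi$ and the equation $\cL\Psi=\lambda\zeta$. Finally, applying (S3) to $\Psi$ and to $\nabla\Psi$ shows that $\cL\Psi=0$ a.e.\ on $\{\Psi=0\}$. Hence $\zeta=0=f(\Psi)$ a.e.\ on that set too.
\end{proof}

\subsection{Limiting behavior and proof of Theorem \ref{thm}}

By \eqref{bounds} there is a point $x_0=(r_0,z_0)\in D$ with $Q(x_0)\le C$. That is,
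\begin{equation}\label{x0}
V(x_0)\le C,\qquad |r_0-r_*|\le CL^{-1/2}.
\end{equation}
The next lemma is the central estimate.

\begin{lemma}\label{cone}
For all $x\in D$,
\begin{equation}\label{main}
\Psi(x)\le C-\frac\beta2\,d(x,x_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $J\le C$, \eqref{pot} says that $\cK\zeta=bL-V+O(1)$ on $D$. The triangle inequality $|d(x,y)-d(x,x_0)|\le d(x_0,y)$ gives
\[
|V(x)-b\,d(x,x_0)|\le V(x_0)\le C .
\]
Therefore
\[
\Psi(x)-\Psi(x_0)=-b\,d(x,x_0)-\frac{WL}2(r^2-r_0^2)+O(1).
\]
On $D$ we have $\frac34r_*\le r\le\frac54r_*$, so $\frac32\beta\le b\le\frac52\beta$. Put $\rho=|x-x_0|\le r_*/2$. Then
\[
L\rho=\rho\log\frac\rho\ve+\rho\log\frac1\rho\le\frac{r_*}2\,d(x,x_0)+1,
\]
and so
\[
\frac{WL}2|r^2-r_0^2|\le\frac54Wr_*L\rho\le\frac58\beta\,d(x,x_0)+C .
\]
Combining these estimates, we obtain
\begin{equation}\label{two}
-4\beta\,d(x,x_0)-C\le\Psi(x)-\Psi(x_0)\le-\frac\beta2\,d(x,x_0)+C\qquad(x\in D).
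\end{equation}

It remains to bound $\Psi(x_0)$ from above. The set $D\cap B_{4a\ve}(x_0)$ contains a disc of radius $2a\ve$, whose $\nu$-measure is at least $3\pi a^2r_*=3\kappa/f(1)$. Since $\int_Df(\Psi)\,d\nu=\kappa$, this disc contains a point $x$ with $\Psi(x)<1$. There $d(x,x_0)\le\log(1+4a)$, so the first inequality in \eqref{two} gives $\Psi(x_0)\le C$. The second then gives \eqref{main}.
\end{proof}

Let $S=\{x\in D\mid\Psi(x)\ge0\}$. This set is nonempty and symmetric in $z$, and $\zeta=0$ a.e.\ outside it. By \eqref{main}, $d(\cdot,x_0)\le C$ on $S$. Together with the symmetry of $S$, this gives
\begin{equation}\label{core}
S\subset B_{C\ve}(x_0),\qquad |z_0|\le C\ve .
\end{equation}
By \eqref{x0} and \eqref{core}, we may take $\lambda$ so large that $S\subset B_{r_*/8}(x_*)$.

\begin{lemma}\label{flux}
We have $\mu=\frac32\beta L+O(1)$ and $r_0=r_*+O(1/L)$.
\end{lemma}

\begin{proof}
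Let $q(t)=\int_D\zeta(x)(\cK\zeta)(tx)\,d\nu(x)$ for $t>0$. This function is differentiable because $\cK\zeta\in C^1(\Pi)$. By \eqref{Kbasic}, $K(tx,y)=tK(y/t,x)$, so $q(t)=t\,q(1/t)$. Differentiating at $t=1$ gives $q'(1)=q(1)/2=T$. Since $x\cdot\nabla r^2=2r^2$, it follows that
\[
\int_D\zeta\,x\cdot\nabla\Psi\,d\nu=T-2I .
\]
On $D$, the function $F(\Psi)$ is Lipschitz and vanishes near $\partial D$. By \eqref{Psi} and (S3), its gradient is $\zeta\nabla\Psi$ a.e. Integrating by parts and using $\partial_r(r^2)+\partial_z(rz)=3r$, we find
\[
T-2I=-3\int_DF(\Psi)\,d\nu .
\]
The monotonicity of $f$ and \eqref{main} give $0\le F(\Psi)\le\Psi\zeta\le C\zeta$ a.e.\ in $D$. Hence $T-2I=O(1)$ and $\int\Psi\zeta\,d\nu=O(1)$. On the other hand, $T-I=\frac{\kappa\beta}2L+O(1)$ by \eqref{bounds}. Solving for $T$ and $I$, we get
\[
T=\kappa\beta L+O(1),\qquad I=\frac{\kappa\beta}2L+O(1).
\]
Integrating the definition of $\Psi$ against $\zeta\,d\nu$ now yields
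\[
\kappa\mu=2T-I-\int_D\Psi\zeta\,d\nu=\frac32\kappa\beta L+O(1).
\]
Finally, $I=\frac12\kappa WL\,(r_0^2+O(\ve))$ by \eqref{core}. Comparing the two expressions for $I$ gives $r_0^2=r_*^2+O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
If $x\in\Pi\setminus D$ and $y\in S$, then $|x-y|\ge r_*/8$ and $r\le r'+|x-y|$. So $|K(x,y)|\le C$ by \eqref{Kbasic}. Hence $\Psi\le C-\mu$ outside $D$, and this is negative for large $\lambda$ by Lemma \ref{flux}. Consequently $\zeta=f(\Psi)$ and $\cL\Psi=\lambda f(\Psi)$ a.e.\ in all of $\Pi$.

Put $\Psi^\lambda=\Psi$, $\mu^\lambda=\mu$, $\mathscr W^\lambda=WL$ and $A^\lambda=\{\Psi>0\}\subset S$. By continuity, $\Psi=0$ on $\partial A^\lambda$. Lemma \ref{kernel} gives the conditions on the axis and at infinity, and $\mu>0$. The function $f(\Psi)$ is locally H\"older continuous on $\Pi\setminus\partial A^\lambda$, so $\Psi$ is $C^2$ there by (S2). Thus $\Psi$ is a classical solution of $(\mathscr P)$.

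Statement (i) follows from Lemma \ref{flux}, because $\beta=\kappa^2/(16\pi^2W)$ and $L=\frac12\log\lambda$. Statement (ii) holds because $\omega^\lambda\,dx=\zeta\,d\nu$ and $f$ is positive exactly on $(0,\infty)$. Statement (iii) follows from \eqref{core} and Lemma \ref{flux}.
\end{proof}

\end{document}
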